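\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}
\usepackage[breaklinks]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Nonextendability from nets by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Naor's theorem that a Lipschitz function from a net of one Banach space into another need not lie within bounded distance of any uniformly continuous function. The example is the truncation $x\mapsto \min\{|x|,1\}$, viewed as a map from $L_1(\R)$ to $L_1(\R)\cap L_\infty(\R)$.
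\end{abstract}

\maketitle

\section{Introduction}

A subset $\mathscr{N}$ of a Banach space $X$ is called a $1$-net if distinct points of $\mathscr{N}$ are at distance at least $1$ from each other, and every point of $X$ is at distance at most $1$ from some point of $\mathscr{N}$. Any maximal $1$-separated set is a $1$-net. A net retains the large-scale geometry of $X$ and discards the small scales, so extending functions from nets is a natural way to try to pass from the coarse theory of Banach spaces to the uniform theory (see~\cite{BL00} for the latter).

Such a passage is not always possible for equivalences, since Kalton~\cite{Kal12} found Banach spaces that have bi-Lipschitz equivalent nets but are not uniformly homeomorphic. For embeddings, the work of Rosendal~\cite{Ros17} turns a coarse embedding of $X$ into $Y$ into a uniform embedding of $X$ into $\ell_p(Y)$, provided that $Y$-valued Lipschitz functions on nets of $X$ have uniformly continuous extensions. Answering a question of Rosendal, Naor~\cite{Nao15} showed that this hypothesis can fail, even if a bounded error is allowed.

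\begin{theorem}[Naor]\label{thm:main}
There are Banach spaces $X,Y$, a $1$-net $\mathscr{N}\subseteq X$ and a Lipschitz function $f:\mathscr{N}\to Y$ for which
$$
\sup_{x\in \mathscr{N}}\|F(x)-f(x)\|_Y=\infty
$$
whenever $F:X\to Y$ is uniformly continuous. In particular, $f$ has no uniformly continuous extension to $X$.
\end{theorem}

Our purpose is to give a simpler proof. Theorem~\ref{thm:main} is quoted in~\cite{Bra17,Nao21,Ros17}, but the only earlier proof that we know is the original one. It combines the Mazur maps $\ell_2\to\ell_p$, for all integers $p\ge 2$, into a map between two infinite direct sums. It then symmetrizes $F$ over the signed permutations, determines the form of the resulting equivariant maps on multiples of indicators, and balances $p$ against the height and the support size of these vectors. The proof below needs none of these steps. It uses one map between two classical spaces, the triangle inequality, and a count of the edges of a cube.

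As in~\cite{Nao15}, the spaces can be taken to be separable, and $f$ can be taken to be H\"older with any prescribed exponent. One can also take $X$ to be a Hilbert space. These variants are proved in Remarks~\ref{rem:separable} and~\ref{rem:holder}.

\section{Proof of Theorem~\ref{thm:main}}

From~\cite{Nao15} we keep the plan of restricting a pointwise nonlinear map to a net, spreading the error bound from the net to the whole space, and testing it on indicators. Enlarging small distances while leaving large ones alone is a device that appears in Kalton's work~\cite{Kal04}, and the use of cubes as obstructions to uniform continuity goes back to Enflo~\cite{Enf69}. The pairing of vertices at the end is standard. It is how one shows that in a two-color hat game half of the players guess wrongly on average (see~\cite{BHKL08}), and it is used for a Lipschitz extension lower bound in~\cite[Lemma~6.3]{CMMV26}. Our contribution is an example for which this pairing suffices.

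Consider the real Banach spaces
$$
X\eqdef L_1(\R)\qquad\mathrm{and}\qquad Y\eqdef L_1(\R)\cap L_\infty(\R),\qquad\mathrm{where}\quad \|y\|_Y\eqdef\max\{\|y\|_1,\|y\|_\infty\}.
$$
Define $T:X\to Y$ by $T(x)\eqdef\min\{|x|,1\}$. We have $|T(x)-T(y)|\le\min\{|x-y|,1\}$ pointwise, so
\begin{equation}\label{eq:T}
\forall\, x,y\in X,\qquad \|T(x)-T(y)\|_Y\le\max\{\|x-y\|_X,1\}.
\end{equation}
Let $\mathscr{N}$ be any $1$-net of $X$ and let $f$ be the restriction of $T$ to $\mathscr{N}$. By~\eqref{eq:T}, $f$ is $1$-Lipschitz.

Assume that $F:X\to Y$ is uniformly continuous and that $\gamma\eqdef\sup_{x\in\mathscr{N}}\|F(x)-f(x)\|_Y$ is finite. Fix $m\in\N$ such that
\begin{equation}\label{eq:F}
\forall\, x,y\in X,\qquad \|x-y\|_X\le\frac1m\implies\|F(x)-F(y)\|_Y\le\frac12.
\end{equation}
The error $E\eqdef T-F$ is then bounded on all of $X$. Indeed, given $x\in X$, take $y\in\mathscr{N}$ with $\|x-y\|_X\le 1$. Using~\eqref{eq:T}, and applying~\eqref{eq:F} to $m$ equal pieces of the segment $[x,y]$, we get
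\begin{equation}\label{eq:upper}
\|E(x)\|_Y\le\|T(x)-T(y)\|_Y+\|f(y)-F(y)\|_Y+\|F(y)-F(x)\|_Y\le 1+\gamma+\frac m2.
\end{equation}

For $n\in\N$, choose disjoint intervals $I_1,\ldots,I_n\subseteq\R$ of length $1/m$ and consider the cube
$$
Q\eqdef\Big\{\sum_{j\in A}\one_{I_j}:\ A\subseteq\{1,\ldots,n\}\Big\}\subseteq X.
$$
For each $j$, the set $Q$ splits into $2^{n-1}$ pairs $\{x,y\}$ with $y=x+\one_{I_j}$. For such a pair we have $T(y)-T(x)=\one_{I_j}$, whereas $\|F(y)-F(x)\|_\infty\le 1/2$ by~\eqref{eq:F}. Hence,
\begin{equation}\label{eq:pair}
|E(x)|+|E(y)|\ge E(y)-E(x)\ge\frac12\qquad\text{almost everywhere on } I_j.
\end{equation}
Integrate~\eqref{eq:pair} over $I_j$, and sum over the pairs and over $j$. This gives
$$
\frac{n2^{n-1}}{2m}\le\sum_{j=1}^n\sum_{x\in Q}\int_{I_j}|E(x)|\le\sum_{x\in Q}\|E(x)\|_1\stackrel{\eqref{eq:upper}}{\le}2^n\Big(1+\gamma+\frac m2\Big).
$$
Since $m$ and $\gamma$ do not depend on $n$, this is false for large $n$.\qed

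\begin{remark}\label{rem:separable}
The space $X$ is separable, so $\mathscr{N}$ is countable and the closed linear span $Y'$ of $f(\mathscr{N})$ in $Y$ is separable. A uniformly continuous map into $Y'$ is also a uniformly continuous map into $Y$. Thus Theorem~\ref{thm:main} holds for the separable spaces $X,Y'$, with the same $\mathscr{N}$ and $f$.
\end{remark}

\begin{remark}\label{rem:holder}
Given $\alpha\in(0,1]$, set $p=2/\alpha$ and take instead $X=L_2(\R)$ and $Y=L_p(\R)\cap L_\infty(\R)$, again with the maximum of the two norms. Since $|T(x)-T(y)|^p\le|x-y|^2$ pointwise, $T$ maps $X$ into $Y$ and
$$
\forall\, x,y\in X,\qquad \|T(x)-T(y)\|_Y\le\max\{\|x-y\|_X^\alpha,1\}.
$$
So the restriction $f$ of $T$ to any $1$-net of the Hilbert space $X$ is both $\alpha$-H\"older and Lipschitz, with constant $1$. If $F,\gamma,m$ are as above, then~\eqref{eq:upper} holds as before, and so does~\eqref{eq:pair} once the intervals are given length $1/m^2$. By~\eqref{eq:pair} we have $|E(x)|^p+|E(y)|^p\ge 4^{-p}$ almost everywhere on $I_j$, and therefore
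$$
\frac{n2^{n-1}}{4^pm^2}\le\sum_{x\in Q}\|E(x)\|_p^p\le 2^n\Big(1+\gamma+\frac m2\Big)^p.
$$
This is again false for large $n$. Remark~\ref{rem:separable} applies to this example as well.
\end{remark}

\end{document}
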